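\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\la}{\leftarrow}
\newcommand{\lpnot}{\mathrm{not}\;}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Un}{\mathbin{U}}
\newcommand{\Rel}{\mathbin{R}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\live}{\mathit{live}}
\newcommand{\ael}{\mathit{el}}
\newcommand{\anl}{\mathit{nl}}
\newcommand{\ail}{\mathit{il}}
\newcommand{\ale}{\mathit{le}}
\newcommand{\PM}{\Pi_{\mathrm{M}}(C_0,0)}
\newcommand{\PA}{\Pi_{\mathrm{A}}(N,n)}
\newcommand{\PL}{\Pi_{\mathrm{L}}(N,n)}
\newcommand{\PLTL}{\Pi_{\mathrm{LTL}}(f,n)}

\title{A Short Correctness Proof for\\
Bounded LTL Model Checking with Stable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

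\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Heljanko and
Niemel\"a on bounded model checking with answer set programming. Their
translation turns a 1-safe Petri net, a formula of linear temporal logic
and a bound into a logic program, and the theorem says that a stable model
of the program yields a maximal execution satisfying the formula. It is
shown that each time point of the program can be read as a set of suffixes
of one interleaving execution, so that the rules for the formula become true
statements about these sets. The theorem then follows by looking at the
first false atom to be derived. Stuttering equivalence, splitting and
stratification are not used. The same reading also proves the completeness
of the translation.
\end{abstract}

\section{Introduction}

In answer set programming a search problem is stated as a logic program
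whose stable models~\cite{GL88} describe the solutions. Bounded model
checking~\cite{BCCZ99} is such a problem: it asks for a behaviour of a
system that violates a temporal specification and can be described within a
given number of steps.

Heljanko and Niemel\"a~\cite{HN03} reduced bounded model checking of 1-safe
Petri nets against linear temporal logic (LTL) to the computation of stable
models. Their program has linear size, lets several transitions fire at one
time point, and allows the net to have deadlocks. Their main result is that
the reduction is sound. Its proof takes nine lemmata and rests on three
modularity properties of stable models and on the invariance of LTL under
stuttering. It evaluates the formula on a sequence of steps, separately for
looping, deadlocked and unfinished sequences, and then transfers the result
to an interleaving execution.

In this paper we prove the same theorem, for the same program, directly from
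the definitions. We build the interleaving execution first, and in each step
we fire last the one transition that the formula may observe. Time point $i$
then corresponds to a set $W_i$ of suffixes of the resulting word, all with
the same first letter. We read the atom for subformula $g$ at time $i$ as
\begin{center}
``every word in $W_i$ satisfies $g$''.
\end{center}
Each rule for the formula is true under this reading, for a reason that fits
in a line or two. A stable model contains only what the rules derive, so the
formula atoms in it are true, and this is the theorem. We never have to
compute the stable model or compare the truth of a formula on two stuttering
equivalent words.

Section~\ref{sec:nets} fixes the notation for nets and LTL.
Section~\ref{sec:asp} restates the translation and the two theorems, and
discusses earlier work. The proofs are in the Appendix and use no outside
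results.

\section{Petri nets and bounded model checking}\label{sec:nets}

A \emph{net} $N=\langle P,T,F\rangle$ has disjoint finite sets of
\emph{places} $P$ and \emph{transitions} $T$, and arcs
$F\subseteq(P\times T)\cup(T\times P)$. We write $\pre{x}$ and $\post{x}$
for the sets of predecessors and successors of a node $x$, and extend this
to sets of nodes by union. A \emph{marking} is a multiset of places. A
transition $t$ is \emph{enabled} at $M$ if $\pre{t}\subseteq M$, and
\emph{firing} it gives $M-\pre{t}+\post{t}$. A marking that enables nothing
is a \emph{deadlock}. An \emph{execution} is a sequence
$M_0\xrightarrow{t_0}M_1\xrightarrow{t_1}\cdots$ of firings. It is
\emph{maximal} if it is infinite or ends in a deadlock. Some maximal
execution starts at every marking, since we can keep firing as long as
something is enabled.

Let $C_0$ be a Boolean expression over the places. The \emph{initial
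markings} are the subsets of $P$ that satisfy $C_0$. We say that $N$ is
\emph{1-safe for $C_0$} if every marking reachable from an initial marking
is a set.

A \emph{step} at $M$ is a possibly empty set $S$ of transitions enabled at
$M$ whose presets are pairwise disjoint. Its members consume different
tokens, so they can be fired in any order, always with the same result $M'$.
We write $M\xrightarrow{S}M'$. If $N$ is 1-safe for $C_0$ and $M$ is
reachable from an initial marking, then so is $M'$. Hence $M'$ is a set, and
\begin{equation}\label{eq:step}
M'=(M\setminus\pre{S})\cup\post{S}.
\end{equation}

\paragraph{Linear temporal logic (LTL).}
Fix a set $\AP\subseteq P$ of atomic propositions. Formulas in
\emph{positive normal form} are built from the literals $p$ and $\neg p$,
$p\in\AP$, with $\vee$, $\wedge$, $U$ (until) and $R$ (release). As
in~\cite{HN03}, there is no next-time operator. A \emph{word} is a nonempty,
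finite or infinite sequence of subsets of $\AP$. For $0\le k<|w|$, the
suffix $w^{(k)}$ is $w$ without its first $k$ letters. Literals are
evaluated at the first letter, $\vee$ and $\wedge$ have their usual meaning,
and
\begin{itemize}
\item $w\models g_1\Un g_2$ iff for some $k<|w|$ we have
$w^{(k)}\models g_2$ and $w^{(j)}\models g_1$ for all $j<k$;
\item $w\models g_1\Rel g_2$ iff for every $k<|w|$ we have
$w^{(k)}\models g_2$ or $w^{(j)}\models g_1$ for some $j<k$.
\end{itemize}
Separating $k=0$ from $k>0$ gives the familiar one-step laws:
\begin{align}
w\models g_1\Un g_2 &\iff w\models g_2\text{ or }
 \bigl(w\models g_1\text{ and }|w|>1\text{ and }w^{(1)}\models g_1\Un g_2\bigr),
 \label{eq:U}\\
w\models g_1\Rel g_2 &\iff w\models g_2\text{ and }
 \bigl(w\models g_1\text{ or }|w|=1\text{ or }w^{(1)}\models g_1\Rel g_2\bigr).
 \label{eq:R}
\end{align}
The word of an execution through $M_0,M_1,\dots$ is
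$(M_0\cap\AP)(M_1\cap\AP)\cdots$. A maximal execution satisfies a formula if
its word does. To refute a specification, one looks for a maximal execution
satisfying its negation $f$, written in positive normal form.

A transition $t$ is \emph{visible} if some place of $\AP$ lies in exactly
one of $\pre{t}$ and $\post{t}$. Firing an invisible transition leaves
$M\cap\AP$ unchanged.

\section{From bounded model checking to answer set programming}\label{sec:asp}

We first recall stable models, in the form in which the proofs use them. We
then give the program of~\cite{HN03}, unchanged except for the names of some
atoms.

\subsection{Stable model semantics}

A \emph{body} $B$ is a list of atoms $b$ and negative literals $\lpnot b$.
It is true in a set of atoms $\Delta$ if $\Delta$ contains its positive atoms
and none of its negated ones. A program is a finite set of \emph{normal
rules} $a\la B$, \emph{choice rules} $\{a\}\la B$ and \emph{constraints}
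$\la B$. The expression $\la 2\{a_1,\dots,a_k\}$ stands for the constraints
$\la a_i,a_j$ with $i<j$. The set $\Delta$ \emph{satisfies} a normal rule if
it contains the head whenever the body is true, and a constraint if the body
is false. It is a \emph{model} if it satisfies all normal rules and
constraints.

The \emph{reduct} with respect to $\Delta$ is formed from the normal rules
and from those choice rules whose head is in $\Delta$, with the braces
removed. We drop each rule that negates an atom of $\Delta$ and erase the
negative literals from the others. The set $\Delta$ is a \emph{stable model}
if it satisfies the constraints and is the least set closed under the
reduct~\cite{GL88,SNS02}.\footnote{In~\cite{HN03}, $\{a\}\la B$ abbreviates
$a\la\lpnot a',B$ and $a'\la\lpnot a$, and $\la B$ abbreviates
$x\la\lpnot x,B$, with fresh atoms $a'$ and $x$. A stable model of the
expanded program never contains $x$, and contains $a'$ exactly when it omits
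$a$. So the two definitions agree up to the fresh atoms.}

Call a normal or choice rule \emph{active} in $\Delta$ if its head is in
$\Delta$ and its body is true in $\Delta$. Inductively, an atom is
\emph{derivable} in $\Delta$ if it heads an active rule whose positive body
atoms are all derivable. A derivation is thus a finite tree. The following
restatement of the definition is due to Fages~\cite{Fages91}.

\begin{proposition}\label{prop:stable}
A set $\Delta$ is a stable model iff it is a model and all its atoms are
derivable in $\Delta$.
\end{proposition}
\begin{proof}
The set $\Delta$ is closed under its reduct iff it satisfies the normal
rules. In that case forward chaining in the reduct stays inside $\Delta$ and
applies just the reducts of active rules. So the least closed set is the set
of derivable atoms.
\end{proof}

In particular, every atom of a stable model heads a rule with a true body,
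and an atom that heads no choice rule is in the model iff one of its bodies
is true. We refer to this as \emph{support}.

\subsection{Encoding step executions}

Fix a bound $n\ge1$. The program $\PA$ has the following rules, for all
$p\in P$, $t\in T$ and $0\le i<n$:
\begin{align}
&\{p(0)\}\la\qquad \{t(i)\}\la p_1(i),\dots,p_k(i)
 &&\text{where }\pre{t}=\{p_1,\dots,p_k\},\label{r:choice}\\
&\la 2\{t_1(i),\dots,t_k(i)\}
 &&\text{where }\post{p}=\{t_1,\dots,t_k\},\label{r:conflict}\\
&p(i+1)\la t(i)
 &&\text{if }p\in\post{t},\label{r:effect}\\
&p(i+1)\la p(i),\lpnot t_1(i),\dots,\lpnot t_k(i)
 &&\text{where }\post{p}=\{t_1,\dots,t_k\},\label{r:frame}\\
&\idle(i)\la\lpnot t_1(i),\dots,\lpnot t_k(i)
 &&\text{where }T=\{t_1,\dots,t_k\},\label{r:idle}\\
&\la\idle(i+1),\lpnot\idle(i).\label{r:idlefirst}
\end{align}
The program $\PM$ has an atom $m_\phi$ for each subexpression $\phi$ of
$C_0$, where $m_p$ is $p(0)$ for a place $p$. Its rules are
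\[
m_{\neg\phi}\la\lpnot m_\phi\qquad
m_{\phi\wedge\psi}\la m_\phi,m_\psi\qquad
m_{\phi\vee\psi}\la m_\phi\qquad
m_{\phi\vee\psi}\la m_\psi
\]
and the constraint $\la\lpnot m_{C_0}$. The program $\PL$ has the rule
$\live\la p_1(n),\dots,p_k(n)$ for each transition $t$, where
$\pre{t}=\{p_1,\dots,p_k\}$.

\subsection{Bounded LTL model checking}

Let $f$ be a formula in positive normal form. The first part of $\PLTL$
selects at most one loop and limits the visible transitions. For all
$p\in P$ and $0\le i<n$ it contains
\begin{align}
&\{\ael(i)\}\la\qquad \la 2\{\ael(0),\dots,\ael(n-1)\},\label{r:guess}\\
&\ale\la\ael(i)\qquad \anl(i+1)\la\ael(i)\qquad
 \ail(i+1)\la\ael(i)\qquad \ail(i+1)\la\ail(i),\label{r:aux}\\
&\la\ael(i),p(i),\lpnot p(n)\qquad \la\ael(i),p(n),\lpnot p(i)\qquad
 \la\ale,\idle(n-1),\label{r:loop}\\
&\la 2\{t_1(i),\dots,t_k(i)\}\qquad
 \text{where $t_1,\dots,t_k$ are the visible transitions.}\label{r:visible}
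\end{align}
We call all atoms introduced so far \emph{base atoms}. The second part
consists of the rules of Fig.~\ref{fig:rules}, for every subformula $g$ of
$f$ and all $0\le i\le n$, and the constraint
\begin{equation}\label{r:top}
\la\lpnot[f](0).
\end{equation}
Here $[g](i)$ and $c(g)$ are new atoms, and we call the $[g](i)$
\emph{formula atoms}.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Subformula $g$ & Rules & \\
\hline
$p$ & $[g](i)\la p(i)$ & \\
$\neg p$ & $[g](i)\la\lpnot p(i)$ & \\
$g_1\vee g_2$ & $[g](i)\la[g_1](i)$\qquad $[g](i)\la[g_2](i)$ & \\
$g_1\wedge g_2$ & $[g](i)\la[g_1](i),[g_2](i)$ & \\
\hline
$g_1\Un g_2$ & $[g](i)\la[g_2](i)$ & (U1)\\
 & $[g](i)\la[g_1](i),[g](i+1)$ & (U2)\\
 & $[g](n+1)\la\anl(i),[g](i)$ & (U3)\\
\hline
$g_1\Rel g_2$ & $[g](i)\la[g_2](i),[g_1](i)$ & (R1)\\
 & $[g](i)\la[g_2](i),[g](i+1)$ & (R2)\\
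 & $[g](n+1)\la\anl(i),[g](i)$ & (R3)\\
 & $[g](n+1)\la\ale,\lpnot c(g)$ & (R4)\\
 & $c(g)\la\ail(i),\lpnot[g_2](i)$ & (R5)\\
 & $[g](n)\la[g_2](n),\lpnot\live$ & (R6)\\
\hline
\end{tabular}
\caption{The rules of~\cite{HN03} for a subformula $g$}\label{fig:rules}
\end{figure}

The whole program is
\[
\Pi=\PM\cup\PA\cup\PL\cup\PLTL .
\]
The main result of~\cite{HN03} is the following.

\begin{theorem}[{\cite[Theorem 3]{HN03}}]\label{th:sound}
Let $N$ be 1-safe for $C_0$, let $f$ be in positive normal form, and let
$n\ge1$. If $\Pi$ has a stable model, then some maximal execution of $N$
from an initial marking satisfies $f$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sound}.
\end{proof}

For the converse, a \emph{looping execution} of length $m$ is an execution
$M_0\xrightarrow{t_0}\cdots\xrightarrow{t_{m-1}}M_m$ together with an index
$l<m$ such that $M_l=M_m$. It represents the maximal execution that goes on
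to repeat $t_l\cdots t_{m-1}$ forever. A \emph{deadlock execution} is a
finite maximal execution, and it represents itself.

\begin{theorem}[{\cite[Theorem 4]{HN03}}]\label{th:complete}
Let $N$, $f$ and $n$ be as in Theorem~\ref{th:sound}. Suppose that a looping
or deadlock execution of length at most $n$ from an initial marking
represents a maximal execution satisfying $f$. Then $\Pi$ has a stable model.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:complete}.
\end{proof}

\subsection{Relation to previous work}

The translation and both theorems are due to Heljanko and
Niemel\"a~\cite{HN03}, and theirs is the only earlier proof for this
translation that we know. Our Lemma~\ref{le:run}, which reads a step
execution off a stable model, condenses their argument. The difference lies
in the treatment of the formula. They isolate its rules with the splitting
theorem~\cite{LT94} and obtain a unique extension of the stable model from
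stratification. They analyse this extension by a backward induction on time
inside an induction on formulas, for each of three kinds of counterexample.
Finally they pass from steps to interleavings by stuttering
invariance~\cite{Lamport83}. Our proof of Theorem~\ref{th:sound} replaces
all of this by a check that each rule is true. Their argument works for
every ordering of the transitions within a step, while ours puts the visible
one last. The theorem only asks for one execution, so nothing in its
statement is lost.

The distinction between looping and loop-free counterexamples comes from
Biere et al.~\cite{BCCZ99}. Later linear encodings into propositional
logic~\cite{LBHJ04,BHJLS06} evaluate until and release as fixed points over
paths of a Kripke structure with a total transition relation. Giordano,
Martelli and Theseider Dupr\'e~\cite{GMT13} extend the approach
of~\cite{HN03} to dynamic linear time temporal logic over infinite action
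sequences. In these works a time point is a single position of the word, so
the passage from steps to interleavings does not arise.

The tools we use are old. Showing that a least model is contained in a set
closed under the rules is fixed point induction~\cite{Park69}. Letting an
abstract state assert a formula for all the concrete states it stands for is
usual in abstraction~\cite{CGL94}. Lemma~\ref{le:W}(b) is a simple instance
of the transfer conditions of stuttering bisimulation and
simulation~\cite{BCG88,Manolios03}. What we add is the choice of the sets
$W_i$, under which the rules of Fig.~\ref{fig:rules} can be checked directly
on the interleaving execution.

\section{Conclusions}

We have reproved the soundness and completeness of the translation
of~\cite{HN03} from one reading of its atoms. The reading satisfies the rules
for the formula, which gives soundness. For a looping or deadlock execution
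its true atoms are also derivable, which gives completeness. The absence of a
next-time operator shows in one place only: the rules that look ahead in time,
(U2) and (R2), remain true when one time point covers several positions of
the word.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{th:sound}}\label{app:sound}

Given a stable model of $\Pi$, we have to produce a maximal execution that
satisfies $f$. We read a sequence of steps off the model and turn it into an
execution. We then give every atom a truth value in this execution, and show
that no false formula atom can be derived.

A \emph{run} is a sequence
$M_0\xrightarrow{S_0}\cdots\xrightarrow{S_{n-1}}M_n$ from an initial marking
with at most one visible transition in each step. It may come with a
\emph{loop}, that is, an index $l<n$ with $M_l=M_n$, and then we require
$S_{n-1}\neq\emptyset$. A run gives the base atoms the following truth values.
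\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
atom & is true iff & atom & is true iff\\
\hline
$p(i)$ & $p\in M_i$ & $\ale$ & there is a loop\\
$t(i)$ & $t\in S_i$ & $\ael(i)$ & there is a loop and $i=l$\\
$m_\phi$ & $M_0$ satisfies $\phi$ & $\anl(i)$ & there is a loop and $i=l+1$\\
$\idle(i)$ & $i<n$ and $S_i=\emptyset$ & $\ail(i)$ & there is a loop and $l<i\le n$\\
$\live$ & $M_n$ is not a deadlock & &
\end{tabular}
\end{center}

\begin{lemma}\label{le:run}
For every stable model $\Delta$ of $\Pi$ there is a run whose true base atoms
are exactly the base atoms in $\Delta$.
\end{lemma}
\begin{proof}
Put $M_i=\{p\mid p(i)\in\Delta\}$ and $S_i=\{t\mid t(i)\in\Delta\}$. We use
support throughout. By induction on $\phi$, we have $m_\phi\in\Delta$ iff
$M_0$ satisfies $\phi$, so the constraint of $\PM$ makes $M_0$ initial. By
\eqref{r:choice} and \eqref{r:conflict}, $S_i$ is a step at $M_i$. By
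\eqref{r:effect} and \eqref{r:frame},
$M_{i+1}=(M_i\setminus\pre{S_i})\cup\post{S_i}$. So \eqref{eq:step} gives
$M_i\xrightarrow{S_i}M_{i+1}$, by induction on $i$. The rules for $\idle(i)$
and $\live$ spell out their entries in the table.

By \eqref{r:guess}, at most one atom $\ael(l)$ is in $\Delta$. If there is
one, we take $l$ as the loop. In either case \eqref{r:aux} gives $\ale$,
$\anl(i)$ and, by induction on $i$, $\ail(i)$ the values in the table.
Finally, \eqref{r:loop} and \eqref{r:visible} are the remaining conditions
on a run.
\end{proof}

\paragraph{The execution of a run.}
Fix a run. For $i<n$, let $s_i$ list the transitions of $S_i$, with the
visible one, if any, \emph{last}. If there is a loop, let
$\tau=(s_l\cdots s_{n-1})^\omega$, which is infinite because
$S_{n-1}\neq\emptyset$. Otherwise let $\tau$ be the transition sequence of
any maximal execution from $M_n$. For $0\le i\le n$, firing
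$s_i\cdots s_{n-1}\tau$ from $M_i$ is a maximal execution. Call it $\sigma_i$
and call its word $w_i$. Thus $w_{i+1}=w_i^{(|S_i|)}$ for $i<n$, and
$w_n=w_l$ if there is a loop. Define
\[
W_i=\{w_i\}\cup\{\,w_i^{(k)}\mid 0\le k<|S_i|\,\}\qquad(0\le i<n).
\]
If there is a loop, put $W_n=W_l$ and $W_{n+1}=W_{l+1}$. Otherwise put
$W_n=\{w_n\}$ and leave $W_{n+1}$ undefined. In both cases $w_i\in W_i$ for
all $i\le n$.

For example, let $n=2$ and $l=0$, let $S_0$ consist of one transition that
changes the letter from $a$ to $b$, and let $S_1$ consist of an invisible
transition and one that changes the letter back. Then
$W_0=W_2=\{(abb)^\omega\}$ and $W_1=W_3=\{(bba)^\omega,(bab)^\omega\}$.

\begin{lemma}\label{le:W}
Let $0\le i\le n$.
\begin{itemize}
\item[(a)] Every word in $W_i$ begins with the letter $M_i\cap\AP$.
\item[(b)] If $W_{i+1}$ is defined and $v\in W_i$, then for some $k\ge0$ we
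have $v^{(k)}\in W_{i+1}$ and $v^{(j)}\in W_i$ for all $j<k$.
\item[(c)] If there is a loop, every suffix of a word in $W_{n+1}$ lies in
$W_{l+1}\cup\dots\cup W_n$.
\item[(d)] If $M_n$ is a deadlock, there is no loop and $W_n$ consists of one
word of length $1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i<n$, (a) holds because only the last transition of $s_i$ can be
visible, and (b) holds because we can drop letters from $v$ until $w_{i+1}$
is reached. For $i=n$ with a loop, both statements repeat the case $i=l$.
For $i=n$ without a loop, they are trivial.

For (c), the words of $W_{n+1}=W_{l+1}$ are suffixes of $w_l$. With
$d=|S_l|+\dots+|S_{n-1}|\ge1$ we have $w_l^{(d)}=w_n=w_l$. So every suffix of
$w_l$ equals $w_l^{(k)}$ for some $k<d$, and hence lies in
$W_l\cup\dots\cup W_{n-1}$. Now use $W_l=W_n$.

For (d), nothing can fire at $M_n$, so $\tau$ is empty.
\end{proof}

\paragraph{Reading the remaining atoms.}
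We declare that
\begin{itemize}
\item $[g](i)$ is true iff $W_i$ is defined and every word in it satisfies $g$;
\item $c(g)$, for $g=g_1\Rel g_2$, is true iff for some $j$ the atom
$\ail(j)$ is true and $[g_2](j)$ is false.
\end{itemize}
Let $I$ be the set of all true atoms that occur in $\Pi$.

\begin{lemma}\label{le:true}
The set $I$ satisfies every rule of Fig.~\ref{fig:rules}.
\end{lemma}
\begin{proof}
We go through the rules, citing the parts of Lemma~\ref{le:W}.
\begin{itemize}
\item The rules for $p$ and $\neg p$ hold by (a).
\item The rules for $\vee$ and $\wedge$, (U1) and (R1) hold for each word of
$W_i$ separately.
\item (U2), (R2): let $v\in W_i$ and take $k$ from (b). By the body,
$v^{(k)}$ satisfies $g$, and each $v^{(j)}$ with $j<k$ satisfies $g_1$ in the
case of until and $g_2$ in the case of release. So $k$ applications of
\eqref{eq:U} or \eqref{eq:R} give $v\models g$.
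\item (U3), (R3): if $\anl(i)$ is true, then $W_{n+1}=W_i$.
\item (R4): the body says that there is a loop and that $g_2$ holds on all of
$W_{l+1}\cup\dots\cup W_n$. By (c), each word of $W_{n+1}$ satisfies $g_2$
at all its suffixes, so it satisfies $g$.
\item (R5) holds by the definition of $c(g)$, and (R6) holds by (d) and
\eqref{eq:R}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sound}]
Let $\Delta$ be a stable model, and form $I$ from the run of
Lemma~\ref{le:run}. Suppose that $\Delta$ contains a formula atom
$[g](i)\notin I$. By Proposition~\ref{prop:stable} it is derivable in
$\Delta$. Choose such an atom with $g$ as small as possible and, subject to
this, with a derivation of least height. The last rule of this derivation is
a rule of Fig.~\ref{fig:rules} whose body is true in $\Delta$. We check that
the body is also true in $I$.
\begin{itemize}
\item A literal on a base atom has the same value in $\Delta$ and $I$, by
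Lemma~\ref{le:run}.
\item A positive formula atom of the body belongs to a smaller formula, or
belongs to $g$ and has a lower derivation. So it is in $I$.
\item The only other possible literal is $\lpnot c(g)$ in (R4). As $\Delta$
omits $c(g)$ and satisfies (R5), it contains $[g_2](j)$ whenever $\ail(j)$ is
true. These atoms are in $I$ because $g_2$ is smaller than $g$. So
$c(g)\notin I$.
\end{itemize}
Lemma~\ref{le:true} now gives $[g](i)\in I$, a contradiction.

Hence all formula atoms of $\Delta$ are true, and by \eqref{r:top} one of
them is $[f](0)$. Since $w_0\in W_0$, the maximal execution $\sigma_0$ from
the initial marking $M_0$ satisfies $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:complete}}\label{app:complete}

Now a looping or deadlock execution of length $m\le n$ is given, and we have
to produce a stable model. Regard its transitions as singleton steps, put
$n-m$ empty steps in front, and add $n-m$ to the loop index if there is one.
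The result is a run that has a loop or ends in a deadlock. Its execution
$\sigma_0$ is the maximal execution represented, so $w_0\models f$. We show
that the set $I$ of this run is a stable model, using
Proposition~\ref{prop:stable}.

No step has two transitions, so $W_i=\{w_i\}$ whenever $W_i$ is defined,
where we put $w_{n+1}=w_{l+1}$ if there is a loop. Moreover, for each
$i\le n$,
\begin{equation}\label{eq:next}
\text{either $w_{i+1}$ is $w_i$ or $w_i^{(1)}$, or else $i=n$, $M_n$ is a
deadlock and $|w_n|=1$.}
\end{equation}

\paragraph{The set $I$ is a model.}
It satisfies the rules of Fig.~\ref{fig:rules} by Lemma~\ref{le:true}, and
\eqref{r:top} because $w_0\models f$. It satisfies \eqref{r:effect} and
\eqref{r:frame} by \eqref{eq:step}, and \eqref{r:idlefirst} because the empty
steps come first. The other normal rules and constraints restate the
definition of a run and the table of truth values.

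\paragraph{All atoms of $I$ are derivable.}
The true base atoms can be derived in the following order. First come the
$p(0)$, and the $m_\phi$ by increasing size of $\phi$. Next come the atoms
$t(0),p(1),t(1),\dots,p(n)$, where each $p(i+1)$ has an active rule by
\eqref{eq:step}. Then come the $\idle(i)$ and $\live$, and last
$\ael(l),\ale,\anl(l+1),\ail(l+1),\dots,\ail(n)$. A true atom $c(g)$ is
derived by (R5), whose only positive body atom is a base atom.

For the formula atoms we use induction on $g$. The cases of literals, $\vee$
and $\wedge$ are immediate, because $W_i$ is a single word and begins with
$M_i\cap\AP$. Let $g$ be $g_1\Un g_2$ or $g_1\Rel g_2$, and call an index $i$
\emph{bad} if $[g](i)$ is true but not derivable. Consider a bad $i\le n$.
\begin{itemize}
\item Until: $w_i\not\models g_2$, since otherwise (U1) derives $[g](i)$. By
\eqref{eq:U}, $w_i\models g_1$ and $|w_i|>1$.
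\item Release: $w_i\models g_2$ by \eqref{eq:R}. So $w_i\not\models g_1$,
since otherwise (R1) derives $[g](i)$. Nor is $i=n$ with $M_n$ a deadlock,
since otherwise (R6) derives it.
\end{itemize}
In both cases \eqref{eq:next} shows that $w_{i+1}$ is $w_i$ or $w_i^{(1)}$,
so $w_{i+1}\models g$ by \eqref{eq:U} or \eqref{eq:R}. If $[g](i+1)$ were
derivable, (U2) or (R2) would derive $[g](i)$. Hence $i+1$ is bad too.

Suppose that some index is bad. Then $n+1$ is bad, and in particular there is
a loop. By (U3) or (R3), $l+1$ is bad, and therefore so are all of
$l+1,\dots,n$. For until, none of $w_{l+1},\dots,w_n$ satisfies $g_2$. By
Lemma~\ref{le:W}(c) no suffix of $w_{n+1}$ does, which contradicts
$w_{n+1}\models g$. For release, all of $w_{l+1},\dots,w_n$ satisfy $g_2$. So
$c(g)$ is false and (R4) derives $[g](n+1)$, again a contradiction.

Thus no index is bad, and $I$ is a stable model of $\Pi$.\qed

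\end{document}
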